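\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\len}{length}

\def\CC{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\ddb{\sqrt{-1}\partial\bar{\partial}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Noncollapsing limits of the continuity method\\ by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of La Nave, Tian and Zhang on the noncollapsing limit of the continuity method. The diameter bound and the homeomorphism with a projective variety both follow from one elementary estimate, obtained by lifting line segments through a branched covering of projective space. We use no partial $C^0$ estimate, and no global regularity of the potentials beyond their boundedness.
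\end{abstract}

\tableofcontents

\section{Introduction}

La Nave and Tian \cite{LaTi} proposed a continuity method as an elliptic substitute for the K\"ahler-Ricci flow in the Analytic Minimal Model Program. Its noncollapsing limits were described by La Nave, Tian and Zhang \cite{LaTiZh}. The hard part of their theorem is that the limit is compact and homeomorphic to a projective variety. They separate points by peak sections, following Donaldson-Sun \cite{DoSu} and Tian \cite{Ti}. This requires H\"ormander's estimate, gradient estimates for sections, cut-off functions on tangent cones and Skoda's division theorem. They then bound the diameter by Song's method \cite{So}, which uses auxiliary Monge-Amp\`ere equations on blow-ups.

Much has been done since. General diameter bounds are proved in \cite{FuGuSo, GPSS, Vu}, but they do not determine the topology of the limit. To my knowledge, there are two general approaches to the topology. One extends the method of peak sections to Ricci limits and RCD spaces \cite{LiuSz, Sz, GSS2}. The other converts a modulus of continuity of the potential into one of the distance, as in Y. Li \cite{Li}, Guedj-Guenancia-Zeriahi \cite{GGZ} and Guo-Song-Sturm \cite{GSS}. There the work lies in the regularity of the potential. H\"older continuity is derived from the partial $C^0$ estimate in \cite{GKSS, LeToZh}, and, for the K\"ahler-Ricci flow, from the Type I scalar curvature bound in \cite{JiSo}.

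We show that a bounded potential is enough, once it is combined with volume comparison. Map the manifold onto $\CC P^n$ with degree $m$, and take $m+1$ points over a ball of radius $r$. By volume comparison, each can be moved a short distance to a point that is not too close to the branch locus. Join the images of the new points to a common point by segments, and lift the segments. There are only $m$ sheets, so two lifts end at the same point. A length-area inequality bounds their lengths. For $r=1$ this gives $\diam\le C+C\sqrt{\diam}$. Integrated over $r$, it shows that connected sets with small image have small diameter, and the homeomorphism follows.

The closest earlier argument is that of Guo-Song-Sturm \cite{GSS}, who push the metric forward by a finite projection, average over segments and lift them, assuming a H\"older potential. The additional ideas here are to truncate the segments by volume comparison and to use the area of complex lines in place of the full trace of the metric. Together they remove the continuity assumption. The length-area method and Lelong's formulas are classical. The square root of a logarithm in Lemma \ref{length} is a form of the Moser-Trudinger inequality for complex Sobolev spaces \cite{DMV}; these spaces were applied to diameter bounds in \cite{Vu}.

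Let $M$ be a connected projective manifold of dimension $n$, and let $\omega_0$ be a K\"ahler metric whose class is a positive rational multiple of the Chern class of a line bundle. Chern classes are normalized so that $\Ric(\omega)=-\ddb\log\omega^n$ represents $c_1(M)$. By \cite{LaTi}, the equation
\begin{equation}\label{continuity}
\omega_t=\omega_0-t\Ric(\omega_t)
\end{equation}
has a smooth solution for $0\le t<T$, where $T=\sup\{t\,|\,[\omega_0]-tc_1(M)>0\}$. When $T<\infty$, put $\alpha=[\omega_0]-Tc_1(M)$. Its non-ample locus $\mathcal S_M$ is the intersection of the supports of all effective divisors $D$ such that $\alpha-\epsilon[D]>0$ for some $\epsilon>0$. As in \cite{LaTiZh}, the limit metric is supplied by the following result.

\begin{theo}[{\cite[Theorem 1.2 and \S3]{LaTi}}]\label{smooth}
If $T<\infty$ and $\alpha^n>0$, then as $t\to T$ the metrics $\omega_t$ converge smoothly on compact subsets of $M\backslash\mathcal S_M$ to a K\"ahler metric $\omega_T$.
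\end{theo}

We prove the main theorem of \cite{LaTiZh}. Cheeger-Gromov convergence means Gromov-Hausdorff convergence which is smooth on the regular set.

\begin{theo}[La Nave-Tian-Zhang]\label{main}
Suppose $T<\infty$ and $\alpha^n>0$. Then
\begin{itemize}
\item[{\rm(1)}] the metric completion $(M_T,d_T)$ of $(M\backslash\mathcal S_M,\omega_T)$ is a compact path metric space, and it is the Cheeger-Gromov limit of $(M,\omega_t)$ as $t\to T$;
\item[{\rm(2)}] $M_T=\mathcal R\sqcup\mathcal S$, where $\mathcal R=M\backslash\mathcal S_M$ is exactly the set of points with tangent cone $\CC^n$;
\item[{\rm(3)}] $\mathcal S$ is closed, of Hausdorff dimension at most $2n-2$, and every minimal geodesic with endpoints in $\mathcal R$ is contained in $\mathcal R$;
\item[{\rm(4)}] there is a homeomorphism from $M_T$ onto a normal projective variety which takes $\mathcal S$ onto a subvariety.
\end{itemize}
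\end{theo}

\begin{rema}
No result of {\rm\cite{LaTiZh}}, or of the later work just discussed, is used in the proof. Like {\rm\cite{LaTiZh}}, we start from Theorem \ref{smooth} and the rationality and base point free theorems. Sections 2 and 3 prove compactness and the homeomorphism without pluripotential theory or any theory of Ricci limit spaces. Three general facts from the latter theory enter in Section 4, where they are stated. They serve to describe $\mathcal R$ and $\mathcal S$, and hence to identify the limit distance.
\end{rema}

\section{A priori estimates for the continuity equation}

From now on $T<\infty$, $\alpha^n>0$ and $t\in[\frac T2,T)$. Positive constants $C,c$ depend only on $(M,\omega_0)$ and on choices made once and for all. We write $d_t$ for the distance of $\omega_t$ and $B_t(x,r)$ for its balls. By (\ref{continuity}),
\begin{equation}\label{ricci}
\Ric(\omega_t)\ge-\tfrac2T\,\omega_t.
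\end{equation}

The rationality theorem gives $T\in\mathbb Q$. The class $\alpha$ is nef and $\frac1T\alpha-c_1(K_M)=\frac1T[\omega_0]$ is ample, so $\alpha$ is semi-ample by the base point free theorem; see \cite[Theorems 3.5 and 3.3]{KoMo}. Since $\alpha^n>0$, we get a birational morphism with connected fibres
$$\Phi:M\rightarrow X$$
onto a normal projective variety, with $\ell\alpha=c_1(\Phi^*A)$ for a very ample line bundle $A$ and an integer $\ell>0$. Let $E$ be the union of the curves contracted by $\Phi$. By Zariski's main theorem, $E$ is a proper subvariety and $\Phi$ maps $M\backslash E$ isomorphically onto $X\backslash\Phi(E)$. As $\alpha$ is not ample, $E\neq\emptyset$; in particular $n\ge2$. We recall a standard fact.

\begin{lemm}\label{locus}
$\mathcal S_M=E$.
\end{lemm}
\begin{proof}
If $\alpha-\epsilon[D]>0$, then each contracted curve meets $D$ negatively and so lies in $D$. Conversely, let $x\notin E$ and let $H$ be ample on $M$. For large $k$ the sheaf $A^k\otimes\Phi_*H^{-1}$ is globally generated, so $\Phi^*A^k\otimes H^{-1}$ has a section not vanishing at $x$. Its divisor $D$ satisfies $\alpha-\frac1{k\ell}[D]>0$.
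\end{proof}

A generic linear projection of $X$, embedded by $A$, is a finite map $\pi:X\to\CC P^n$. Let $m$ be its degree and put
$$F=\pi\circ\Phi,\qquad \eta=\tfrac1\ell F^*\omega_{FS}\in\alpha,\qquad
\eta_t=\tfrac{T-t}T\,\omega_0+\tfrac tT\,\eta\ \ge\ \tfrac12\eta.$$
Choose a smooth volume form $\Omega$ with $\Ric(\Omega)=\frac1T(\omega_0-\eta)$ and set $u_t=t\log(\omega_t^n/\Omega)$. Then (\ref{continuity}) reads
\begin{equation}\label{MA}
\omega_t=\eta_t+\ddb u_t,\qquad \omega_t^n=e^{u_t/t}\,\Omega.
\end{equation}

The next bound is usually taken from pluripotential theory \cite{Ko, Zh, EGZ}. Here an explicit barrier suffices. It is a variant of Tsuji's \cite{Ts}, with the logarithm of a section replaced by a small power, as in the model conical metrics.

\begin{lemm}\label{C0}
$|u_t|\le C$. In particular, $\omega_t^n\le C\Omega$.
\end{lemm}
\begin{proof}
At a maximum of $u_t$ we have $e^{u_t/t}\Omega\le\eta_t^n\le C\Omega$, which gives the upper bound.

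Fix an effective divisor $D$ with $\alpha-\epsilon[D]>0$ and a defining section $\varsigma$. For a suitable Hermitian norm, $\psi=\epsilon\log|\varsigma|^2\le0$ and $\chi=\eta+\ddb\psi$ extends from $M\backslash D$ to a K\"ahler form on $M$. The {\L}ojasiewicz inequality \cite[\S6]{BiMi} says that near a zero of a real analytic function $g$ one has $|dg|\ge c|g|^\theta$ for some $\theta<1$. Apply it to $g=|f|^2$, for finitely many local equations $f$ of $D$. For every sufficiently small $\kappa>0$ it gives
$$1+|\partial\psi|_\chi^2\ge c\,e^{-n\kappa\psi}\quad\mbox{on }M\backslash D.$$
Fix such a $\kappa\le\frac12$ with $2\kappa\epsilon\mu<1$, where $\mu$ is the largest multiplicity of $D$ at a point. Put $v=e^{\kappa\psi}\in[0,1]$. Since $\eta_t\ge\kappa v\eta$, on $M\backslash D$ we have
$$\eta_t+\ddb v\ge\kappa v\big(\chi+\kappa\sqrt{-1}\partial\psi\wedge\bar\partial\psi\big)>0,$$
and hence
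$$(\eta_t+\ddb v)^n\ge\kappa^ne^{n\kappa\psi}\big(1+\kappa|\partial\psi|^2_\chi\big)\chi^n\ge c\,\Omega.$$
The function $u_t-v$ has no minimum on $D$. Indeed, $u_t$ is smooth, while $v$ vanishes on $D$ and grows at least like $|z|^{2\kappa\epsilon\mu}$ along a generic line through any point of $D$. At a minimum point we therefore have $\omega_t\ge\eta_t+\ddb v$, so $e^{u_t/t}\ge c$ there. Thus $u_t\ge\min(u_t-v)\ge-C$.
\end{proof}

The only other estimate we need is the usual Schwarz lemma, proved as in \cite[\S2]{LaTiZh}.

\begin{lemm}\label{schwarz}
$\eta\le C\omega_t$. Thus $F:(M,\omega_t)\to(\CC P^n,\omega_{FS})$ is uniformly Lipschitz.
\end{lemm}
\begin{proof}
Let $h=\tr_{\omega_t}\eta$. By (\ref{ricci}), the Chern-Lu inequality for $F$ (see \cite{Ya}) gives $\triangle_{\omega_t}\log h\ge-C-Bh$ where $h>0$, with $B$ independent of $t$. Also $\triangle_{\omega_t}u_t\le n-\frac12h$. So
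$$\triangle_{\omega_t}\big(\log h-2(B+1)u_t\big)\ge h-C.$$
The maximum principle and Lemma \ref{C0} give $h\le C$.
\end{proof}

\section{Algebraic structure of the limit}

\subsection{Preliminaries}

A \emph{standard chart} on $\CC P^n$ is the image of the affine chart $\CC^n$ under a unitary transformation. In such a chart, let $\BB_r=\{|z|<r\}$ and $\beta=\ddb|z|^2\ge\omega_{FS}$. No constant below depends on the chart. By Lemma \ref{schwarz} there is $c_0\in(0,1)$ such that, for $0<r\le1$,
\begin{equation}\label{lipschitz}
F(x)\in\BB_{r/2}\quad\Longrightarrow\quad F\big(B_t(x,c_0r)\big)\subset\BB_r.
\end{equation}

Choose a homogeneous polynomial $P\ne0$ whose zero set $\Sigma$ contains the critical values of $F$. Over $\CC P^n\backslash\Sigma$, the map $F$ is an unramified covering with $m$ sheets. Let $|P|$ be the Fubini-Study norm of $P$, and put $\sigma=|P|\circ F$. The Jacobian of $F$ vanishes only where $F^*P$ does. After replacing $P$ by a power, the Jacobian divides $F^*P$, so $\eta^n\ge c\sigma^2\Omega$. After scaling $P$, the function $|P|$ is at most $\frac12$ and is $\frac12$-Lipschitz in every standard chart.

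By Lemmas \ref{C0} and \ref{schwarz}, the eigenvalues of $\omega_t$ with respect to $\eta$ are at least $c$ and have product at most $C\sigma^{-2}$. Hence $\omega_t\le C\sigma^{-2}\eta$. Let $\Theta_t$ be the K\"ahler metric on $\CC P^n\backslash\Sigma$ obtained by summing $\omega_t$ over the $m$ sheets. Then
\begin{equation}\label{upper}
\Theta_t\le C|P|^{-2}\beta,
\end{equation}
and the $\Theta_t$-length of a path bounds the $\omega_t$-length of each of its lifts.

We put
$$R_t=1+\diam(M,\omega_t),\qquad
\nu_t(r)=r^{2-2n}\int_{F^{-1}(\BB_{4r})}\omega_t\wedge F^*\beta^{n-1}.$$

\begin{lemm}\label{point}
Every ball $B_t(x,r)$ with $0<r\le1$ contains a point $y$ with
$$\log\frac1{\sigma(y)}\le C\Big(R_t+\log\frac1r\Big).$$
\end{lemm}
\begin{proof}
We have $\int_M\omega_t^n=\int_M\eta_t^n\ge2^{-n}\alpha^n$. By (\ref{ricci}) and the Bishop-Gromov inequality,
\begin{equation}\label{volume}
\vol B_t(x,r)\ge c\,r^{2n}e^{-CR_t}.
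\end{equation}
A small negative power of the modulus of a nonzero holomorphic function is locally integrable. So for some fixed $b>0$,
$$\int_M\sigma^{-b}\omega_t^n\le C\int_M\sigma^{-b}\Omega\le C.$$
Take $y\in B_t(x,r)$ at which $\sigma^{-b}$ does not exceed its mean over this ball.
\end{proof}

\subsection{Length estimate for segments}

\begin{lemm}\label{length}
Let $0<r\le1$, $a\in\BB_r\backslash\Sigma$ and $\tau=|P|(a)$. For almost every $z\in\BB_r$ the segment $[a,z]$ misses $\Sigma$, and
$$\frac1{|\BB_r|}\int_{\BB_r}\len_{\Theta_t}[a,z]\,dz\le Cr+C\sqrt{\nu_t(r)\log\tfrac1\tau}\,,$$
where $dz$ is Lebesgue measure.
\end{lemm}
\begin{proof}
Each complex line through $a$ meets $\Sigma$ in a finite set. So for almost every unit vector $\xi$, the ray $\{a+\rho\xi\,|\,\rho\ge0\}$ misses $\Sigma$. For $\rho\le\tau r$ we have $|P|\ge\tau/2$ on the ray, so this initial piece has length at most $Cr$ by (\ref{upper}). The rest of a segment $[a,z]$ in direction $\xi$ has length at most
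$$\lambda(\xi)=\int_{\tau r}^{2r}|\xi|_{\Theta_t(a+\rho\xi)}\,d\rho.$$
Since $\BB_r\subset\{|z-a|<2r\}$, the mean in the lemma is at most $Cr+C\int_{S^{2n-1}}\lambda\,d\xi$. By Cauchy-Schwarz,
$$\Big(\int_{S^{2n-1}}\lambda\,d\xi\Big)^2\le C\,I\log\frac2\tau,\qquad
I=\int_{S^{2n-1}}\int_{\tau r}^{2r}|\xi|^2_{\Theta_t(a+\rho\xi)}\,\rho\,d\rho\,d\xi.$$
As $\tau\le\frac12$, it remains to show that $I\le C\nu_t(r)$. This is Lelong's monotonicity, which we check directly.

At $a+\rho\xi$, the form $\ddb\log|z-a|^2$ has kernel $\CC\xi$ and equals $\rho^{-2}\beta$ on the orthogonal complement. Hence, in polar coordinates,
\begin{equation}\label{shell}
I=c_n\int_{\{\tau r<|z-a|<2r\}\backslash\Sigma}\Theta_t\wedge\big(\ddb\log|z-a|^2\big)^{n-1}.
\end{equation}
Choose a smooth convex function $f$ on $\mathbb R$ with $f'=0$ near $-\infty$, $f'=1$ on $[\log\tau^2,\log4]$, and $f(y)=e^y$ for $y\ge\log8$. Then $w=f\big(\log(|z-a|^2/r^2)\big)$ is smooth and plurisubharmonic. On the shell in (\ref{shell}) it differs from $\log|z-a|^2$ by a constant. Outside a compact subset of $\BB_{4r}$ it equals $|z-a|^2/r^2$. By positivity, and then Stokes' theorem on $M$,
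$$I\le c_n\int_{F^{-1}(\BB_{4r})}\omega_t\wedge F^*(\ddb w)^{n-1}=c_n\,\nu_t(r).$$
This proves the lemma.
\end{proof}

Here is the main estimate.

\begin{prop}\label{key}
Let $0<r\le1$ and $x_0,\dots,x_m\in F^{-1}(\BB_{r/2})$. Then
$$\min_{i\ne j}d_t(x_i,x_j)\le Cr+C\sqrt{\nu_t(r)\big(R_t+\log\tfrac1r\big)}.$$
\end{prop}
\begin{proof}
Choose $y_j\in B_t(x_j,c_0r)$ by Lemma \ref{point}. By (\ref{lipschitz}), $a_j=F(y_j)$ lies in $\BB_r\backslash\Sigma$. Sum the inequality of Lemma \ref{length} over $a_0,\dots,a_m$. We find one point $z\in\BB_r$ such that all the segments $[a_j,z]$ miss $\Sigma$ and
$$\sum_{j=0}^m\len_{\Theta_t}[a_j,z]\le Cr+C\sqrt{\nu_t(r)\big(R_t+\log\tfrac1r\big)}.$$
Lift $[a_j,z]$ to a path in $M$ starting at $y_j$. These $m+1$ paths end in $F^{-1}(z)$, which has $m$ points. Two of them share an endpoint, and together they join some $y_i$ to some $y_j$ with $i\ne j$. Finally, $d_t(x_i,x_j)\le d_t(y_i,y_j)+2r$.
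\end{proof}

\subsection{Distance estimate: the diameter}

\begin{coro}\label{diameter}
$\diam(M,\omega_t)\le C$.
\end{coro}
\begin{proof}
Cover $\CC P^n$ by the balls $\BB_{1/2}$ of $k$ standard charts. On a minimal geodesic of length $R_t-1$, take $km+1$ equally spaced points, including the endpoints. Some $m+1$ of them lie over the same ball. Moreover, $\nu_t(1)\le C[\omega_t]\cdot\alpha^{n-1}\le C$. Proposition \ref{key} with $r=1$ gives
$$\frac{R_t-1}{km}\le C+C\sqrt{R_t},$$
so $R_t\le C$.
\end{proof}

\subsection{Distance estimate: connected sets with small image}

The bound on $u_t$ forces $\nu_t(r)$ to be small at most scales. The following lemma is a version of the Lelong-Jensen formula.

\begin{lemm}\label{jensen}
If $0<s<1$ and $T-t\le s^{2n-2}$, then $\displaystyle\int_s^1\nu_t(r)\,\frac{dr}r\le C$.
\end{lemm}
\begin{proof}
Fix a cut-off function $\zeta\in C_0^\infty(\BB_5)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\BB_4$. Put $g=\zeta\cdot(|z|^2+s^2)^{1-n}$. The Euclidean Laplacian of $(|z|^2+s^2)^{1-n}$ is $-4n(n-1)s^2(|z|^2+s^2)^{-n-1}$, whose integral over $\CC^n$ is finite and independent of $s$. Therefore
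$$g\le s^{2-2n},\qquad\int_{\CC^n}\big(g+|\triangle g|\big)\,dz\le C.$$
Also $\int_s^1r^{1-2n}\,\mathbf 1_{\{|z|<4r\}}\,dr\le Cg(z)$. By Fubini's theorem, (\ref{MA}) and integration by parts,
\begin{align*}
c\int_s^1\nu_t(r)\frac{dr}r&\le\int_M\omega_t\wedge F^*(g\beta^{n-1})\\
&=\int_M\Big(\frac{T-t}T\omega_0+\frac tT\eta\Big)\wedge F^*(g\beta^{n-1})
+\int_Mu_t\,F^*\big(\ddb g\wedge\beta^{n-1}\big)\\
&\le C(T-t)s^{2-2n}+C\int_{\CC^n}g\,dz+C\|u_t\|_{C^0}\int_{\CC^n}|\triangle g|\,dz.
\end{align*}
In the last two terms we used that $F$ has degree $m$. All three terms are bounded.
\end{proof}

\begin{prop}\label{small}
Let $0<s<1$ and $T-t\le s^{2n-2}$. If $W\subset F^{-1}(\BB_{s/2})$ is connected, then
$$d_t(x,y)^2\le\frac C{\log\log(e/s)},\qquad\forall x,y\in W.$$
\end{prop}
\begin{proof}
Put $\delta=d_t(x,y)$. Since $W$ is connected, it contains points $x_0,\dots,x_m$ with $d_t(x,x_j)=j\delta/m$. Their mutual distances are at least $\delta/m$. By Proposition \ref{key} and Corollary \ref{diameter},
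$$\delta^2\le Cr^2+C\nu_t(r)\log\frac er,\qquad\forall r\in[s,1].$$
Divide by $r\log(e/r)$ and integrate over $[s,1]$. The left side becomes $\delta^2\log\log(e/s)$, and the right side is bounded by Lemma \ref{jensen}.
\end{proof}

\subsection{Identification of the limit with $X$}

\begin{prop}\label{limit}
Every sequence $t_i\to T$ has a subsequence along which
$$d_{t_i}(x,y)\rightarrow d\big(\Phi(x),\Phi(y)\big)\quad\mbox{uniformly on }M\times M,$$
where $d$ is a metric on $X$ inducing its analytic topology.
\end{prop}
\begin{proof}
Apply Proposition \ref{small} to small connected neighborhoods in $M$. Given $\epsilon>0$, each point has a neighborhood of $d_{t_i}$-diameter less than $\epsilon$ for all large $i$, and hence, after shrinking it, for all $i$. So the functions $d_{t_i}$ are equicontinuous on $M\times M$. They are bounded by Corollary \ref{diameter}. By Arzel\`a-Ascoli, a subsequence converges uniformly to a continuous pseudometric.

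Each fibre of $\Phi$ is connected and is mapped by $F$ to a point. By Proposition \ref{small}, it has diameter zero in the limit. The limit therefore descends to a pseudometric $d$ on $X$, which is continuous because $\Phi\times\Phi$ is a quotient map.

Let $p\ne q$ in $X$. Since $\pi$ is finite, $p$ has an open neighborhood $V$ with $q\notin\overline V$ and $\overline V\cap\pi^{-1}(\pi(p))=\{p\}$. Every path from $\Phi^{-1}(p)$ to $\Phi^{-1}(q)$ meets $\Phi^{-1}(\partial V)$. By Lemma \ref{schwarz},
$$d(p,q)\ge c\,d_{FS}\big(\pi(p),\pi(\partial V)\big)>0.$$
Thus $d$ is a metric. The identity $X\to(X,d)$ is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism.
\end{proof}

The maps $\Phi:(M,d_{t_i})\to(X,d)$ are onto and their distortion tends to zero. Hence $(X,d)$ is the Gromov-Hausdorff limit of $(M,\omega_{t_i})$. In particular, it is a compact path metric space.

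\section{Metric structure of the limit}

Fix a subsequence and a metric $d$ as in Proposition \ref{limit}. By (\ref{ricci}), (\ref{volume}) and Corollary \ref{diameter}, $(X,d)$ is a noncollapsed limit of $2n$-manifolds with a uniform lower Ricci bound. We use the following general results of Riemannian geometry.

\begin{itemize}
\item[${\bf R}_1$.] (Cheeger-Colding \cite[Appendix 1]{ChCo}, sharpening Perelman \cite{Pe}.) There is $\delta=\delta(n)>0$ with the following property. Suppose a complete $2n$-manifold has $\Ric\ge-\delta r^{-2}$, and a ball $B(x,r)$ is within Gromov-Hausdorff distance $\delta r$ of the ball of radius $r$ in $\mathbb R^{2n}$. Then $B(x,\delta r)$ is contractible inside $B(x,r)$.

\item[${\bf R}_2$.] (Cheeger-Colding \cite[\S\S4--6]{ChCo}.) In a noncollapsed limit as above, the set of points having a tangent cone other than $\mathbb R^{2n}$ has Hausdorff dimension at most $2n-2$.

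\item[${\bf R}_3$.] (Colding-Naber \cite[\S1.1]{CoNa}.) Let $\gamma$ be a limit geodesic, that is, a limit of minimal geodesics of the approximating manifolds. The interior points of $\gamma$ at which every tangent cone is $\mathbb R^{2n}$ form a relatively closed subset of the interior of $\gamma$.
\end{itemize}

Put $\mathcal S=\Phi(E)$ and $\mathcal R=X\backslash\mathcal S$. By Lemma \ref{locus}, $\Phi$ identifies $M\backslash\mathcal S_M$ with $\mathcal R$. By Proposition \ref{limit}, $\mathcal R$ is open and dense in $(X,d)$. Let $d_{\omega_T}$ be the length metric of $(\mathcal R,\omega_T)$.

\subsection{The regular set}

In \cite{LaTiZh}, following \cite{RoZh}, contracted subvarieties are kept out of the regular set by an $\epsilon$-regularity theorem and a lower bound on their volume. Since the fibres are already known to shrink to points, we can use their homology classes instead.

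\begin{lemm}\label{regular}
Near each point of $\mathcal R$ we have $d=d_{\omega_T}$, so every tangent cone there is $\CC^n$. At a point of $\mathcal S$, no tangent cone is $\CC^n$.
\end{lemm}
\begin{proof}
Let $p\in\mathcal R$, and choose $r$ so that $B_{\omega_T}(p,4r)$ is relatively compact in $\mathcal R$. By Theorem \ref{smooth}, for large $i$ the minimal $\omega_{t_i}$-geodesics between points of $B_{\omega_T}(p,r)$ stay in $B_{\omega_T}(p,4r)$. Hence $d=d_{\omega_T}$ on $B_{\omega_T}(p,r)$, which is a neighborhood of $p$ in $(X,d)$.

Let $p\in\mathcal S$. Choose an irreducible curve $\Gamma\subset\Phi^{-1}(p)$ and a point $x\in\Gamma$. Suppose some tangent cone at $p$ is $\CC^n$. Then there is a fixed small $r>0$ such that ${\bf R}_1$ applies to $B_{t_i}(x,r)$ for all large $i$. By Proposition \ref{limit}, $\Gamma\subset B_{t_i}(x,\delta r)$ for large $i$. So $\Gamma$ is homologous to zero in $M$, contradicting $\int_\Gamma\omega_0>0$.
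\end{proof}

\subsection{Convexity and Cheeger-Gromov convergence}

The first step of the next proof is the argument of \cite[\S1.2]{CoNa}, also used in \cite{LaTiZh}.

\begin{lemm}\label{convex}
Every minimal geodesic of $(X,d)$ with endpoints in $\mathcal R$ lies in $\mathcal R$. Consequently $d=d_{\omega_T}$ on $\mathcal R\times\mathcal R$.
\end{lemm}
\begin{proof}
Let $\gamma:[0,l]\to X$ be such a geodesic, with unit speed. Suppose first that it is a limit geodesic. The set of $s\in(0,l)$ with $\gamma(s)\in\mathcal R$ is open and nonempty. It is closed in $(0,l)$ by ${\bf R}_3$ and Lemma \ref{regular}. So $\gamma$ lies in $\mathcal R$.

In general, choose $0<\epsilon<l$ with $\gamma([0,\epsilon])\subset\mathcal R$. Replace $\gamma|_{[\epsilon,l]}$ by a limit geodesic with the same endpoints, which exists by Arzel\`a-Ascoli. The resulting curve $\tilde\gamma$ is minimal and lies in $\mathcal R$, so it is a smooth geodesic of $\omega_T$. Suppose $\gamma$ first meets $\mathcal S$ at time $s_0$. Uniqueness for the geodesic equation gives $\gamma=\tilde\gamma$ on $[0,s_0)$. Then $\gamma(s_0)=\tilde\gamma(s_0)\in\mathcal R$, a contradiction.

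The last assertion follows because $d$ and $d_{\omega_T}$ assign the same length to curves in $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\mathcal R$ is dense in the compact path metric space $(X,d)$. By Lemma \ref{convex}, $(X,d)$ is the metric completion of $(M\backslash\mathcal S_M,\omega_T)$. In particular $d$ does not depend on the subsequence, so the whole family $(M,\omega_t)$ converges to $(X,d)$ through the maps $\Phi$. On $\mathcal R$ the convergence is smooth by Theorem \ref{smooth}. This proves (1).

Lemma \ref{regular} gives (2). Proposition \ref{limit} gives (4), the subvariety being $\mathcal S=\Phi(E)$. In particular $\mathcal S$ is closed, and the rest of (3) follows from ${\bf R}_2$ and Lemmas \ref{regular} and \ref{convex}.
\end{proof}

\section{Some examples}

\subsection{Algebraic surfaces}

Let $n=2$. A contracted irreducible curve $\Gamma$ has $K_M\cdot\Gamma=-\frac1T\int_\Gamma\omega_0<0$. By the Hodge index theorem and adjunction, $E$ is a disjoint union of $(-1)$-curves, and $\Phi$ blows them down. So $M_T$ is homeomorphic to a smooth surface, while $\mathcal S$ has one point for each curve. Thus the metric singular set can be larger than the singular set of $X$.

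\subsection{The K\"ahler-Ricci flow}

Section 3 uses only the decomposition $\omega_t=\eta_t+\ddb u_t$, the bounds
$$|u_t|\le C,\qquad\omega_t^n\le C\Omega,\qquad\eta\le C\omega_t,$$
and the volume estimate (\ref{volume}), in which $2n$ may be replaced by any fixed exponent. For the K\"ahler-Ricci flow with the same initial data, the three bounds are standard (see \cite[\S2]{JiSo}), and a polynomial lower bound for the volume of balls is proved in \cite{GPSS}. So Proposition \ref{limit} holds for the flow, and every Gromov-Hausdorff limit at time $T$ is homeomorphic to $X$. This recovers part of \cite[Theorem 1.2]{JiSo} without the Type I estimate. That theorem also gives uniqueness of the limit, and it covers collapsing and irrational classes, which are not treated here.

\end{document}
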